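\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,mathrsfs,indentfirst}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\def\proof{\noindent{\it Proof.~~}}
\def\qed{\hfill$\Box$\medskip}
\def\bP{\mathbf{P}}\def\bE{\mathbf{E}}\def\Zd{\mathbb{Z}^d}
\def\la{\langle}\def\ra{\rangle}\def\eps{\varepsilon}
\def\sB{\mathscr{B}}\def\sS{\mathscr{S}}

\begin{document}

\noindent{\LARGE\bf Extinction rates of branching processes}

\smallskip

\noindent{\LARGE\bf in space-time random environments}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\textit{Abstract.} We find the decay rate of the survival probability of a subcritical branching process on $\Zd$ whose reproduction law is i.i.d.\ in space and time. The model includes lattice systems of continuous-state branching processes in L\'evy environments and branching random walks in random environment. In every dimension and at every strength of the disorder, the probability of survival up to time $n$ has the exact order $\rho^n$, $n^{-1/2}\rho^n$ or $n^{-3/2}\rho^n$. The rate and the regime are determined by the moment Lyapunov exponent of the associated directed polymer. In dimensions one and two, a process whose offspring mean is random with expectation one always lies in the third regime. The proof uses cyclic shifts of the environment and a spectral gap for a transfer operator of the polymer. It also shows that the moment Lyapunov exponent is continuously differentiable on $[0,1]$, and analytic and strictly convex beyond its linear part.

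\section{Introduction}

A striking feature of the Galton-Watson processes in random environments of Smith and Wilkinson (1969) is that their subcritical case splits into three. Let $m$ be the random mean of the offspring law, suppose that $\bE[\log m]<0$, and put $\rho=\min_{0\le s\le 1}\bE[m^s]$. Under moment conditions, the probability of survival up to time $n$ has the order $\rho^n$, $n^{-1/2}\rho^n$ or $n^{-3/2}\rho^n$ according as $\bE[m\log m]$ is negative, zero or positive. These are the strongly, intermediately and weakly subcritical regimes; see Dekking (1988), Guivarc'h and Liu (2001) and Geiger et al.\ (2003).

Continuous-state branching processes in L\'evy random environments (CBRE-processes) were constructed by He et al.\ (2018) and by Palau and Pardo (2018). Let $\phi$ be a branching mechanism and $\{\xi(t):t\ge0\}$ a L\'evy process. Given $\xi$, the process started from $x$ has Laplace transform $\exp\{-xv^\xi_{0,t}(\lambda)\}$ at time $t$, where
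\begin{equation}\label{1.1}
v^\xi_{r,t}(\lambda)=e^{\xi(t)-\xi(r)}\lambda-\int_r^te^{\xi(s)-\xi(r)}\phi(v^\xi_{s,t}(\lambda))ds,\qquad 0\le r\le t.
\end{equation}
He et al.\ (2018) used this random cumulant semigroup to show that zero is accessible exactly under Grey's condition, and they pointed to the decay rate of the survival probability as the next question. For stable mechanisms the rates were found by B\"oinghoff and Hutzenthaler (2012), Bansaye et al.\ (2013), Palau et al.\ (2016) and Li and Xu (2018). More general mechanisms were treated by Bansaye et al.\ (2021) and Cardona-Tob\'on and Pardo (2021, 2023). For discrete processes with finitely many types, see Vatutin and Wachtel (2018) and Peign\'e and Pham (2024).

Much less is known when the population spreads through an infinite space and meets different environments at different places. Such models were introduced by Mytnik (1996) for superprocesses and by Birkner et al.\ (2005) for particles on $\Zd$. Let $m_{k,x}$ be the offspring mean at time $k$ and site $x$, and suppose these are i.i.d.\ copies of a variable $m$. The quenched mean of the population at time $n$ is
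\[
|Z_n|=(2d)^{-n}\sum_{\pi}\prod_{k=0}^{n-1}m_{k,\pi_k},
\]
where the sum is over nearest-neighbor paths from the origin. This is the partition function of a directed polymer. Its \textit{free energy} and \textit{moment Lyapunov exponent} are
\begin{equation}\label{1.2}
p=\lim_{n\to\infty}\frac1n\bE[\log|Z_n|],\qquad \gamma(s)=\lim_{n\to\infty}\frac1n\log\bE[|Z_n|^s].
\end{equation}
For branching random walks, Comets and Yoshida (2011) proved survival when $p>0$ and extinction when $p<0$, and Garet and Marchand (2013) proved extinction when $p=0$. Hu and Yoshida (2009) studied the localization of a growing population. Persistence of superprocesses in random environments was studied recently by Hong et al.\ (2026). To our knowledge, the exact order of the survival probability throughout the subcritical phase $p<0$ has not been determined in any dimension.

In this paper we determine that order. Let $X_n$ be the population at time $n$. We prove that $\gamma$ is differentiable on $[0,1]$ and that, whenever $p<0$,
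\begin{equation}\label{1.3}
\bP(X_n\neq0)\asymp\begin{cases}\rho^n&\text{if }\gamma'(1)<0,\\ n^{-1/2}\rho^n&\text{if }\gamma'(1)=0,\\ n^{-3/2}\rho^n&\text{if }\gamma'(1)>0,\end{cases}\qquad\text{where }\ \rho=\min_{0\le s\le1}e^{\gamma(s)}.
\end{equation}
Here $\asymp$ means that the ratio stays between two positive constants. Only moment conditions are assumed. The result covers branching random walks as well as systems with a CBRE-process at each site. Space changes the classification substantially. For instance, if $d\le2$ and $\bE[m]=1$, any randomness in $m$ replaces Kolmogorov's order $1/n$ by $n^{-3/2}\rho^n$ with $\rho<1$. We also show that, if $p<0\wedge\log\bE[m]$, a particle population conditioned to survive has tight size and tight diameter.

The classical proofs rest on the fluctuation theory of the random walk $\log|Z_n|$. With finitely many types they also use the compactness of the projective space. Neither is available here, and in dimension one $\log|Z_n|$ is expected to have fluctuations of order $n^{1/3}$. The function $\gamma$ is known explicitly in solvable cases; see Georgiou and Sepp\"al\"ainen (2013) and Das and Tsai (2021). For general weights its regularity has to be proved.

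The paper is organized as follows. In Section~2 we define the model and derive the lattice analogue of (\ref{1.1}). In Section~3 we use cyclic shifts of the environment to bound its solutions in terms of point-to-point partition functions at a single time. This replaces fluctuation theory. In Section~4 we show that $\gamma$ has no corner at the end of its linear part, and that beyond this point the polymer weighted by $|Z_n|^\theta$ is localized. In Section~5 we deduce a spectral gap, the analyticity of $\gamma$ and a local limit theorem. The main result (\ref{1.3}) is Theorem~\ref{main} in Section~6. We do not prove the convergence of the ratios in the last two cases of (\ref{1.3}), and we do not treat the critical case $p=0$.

\section{Random cumulant semigroups}

In this section, we define the model and describe its quenched law. Fix $d\ge1$. Let $P(x,y)=1/2d$ if $x,y\in\Zd$ are neighbors and $P(x,y)=0$ otherwise. Let $|x|$ be the maximum norm of $x$ and $\delta_x$ the indicator function of $\{x\}$. For functions on $\Zd$ write
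\[
\la\mu,g\ra=\sum_x\mu(x)g(x),\qquad|\mu|=\sum_x|\mu(x)|,\qquad\mu^*=\sup_x\mu(x).
\]
The constants $c,C\in(0,\infty)$ and $\eta\in(0,1)$ may change from line to line. They never depend on the time $n$.

The environment assigns a random function $F_{k,x}$ to each time $k\ge0$ and site $x\in\Zd$. The process $\{X_n:n\ge0\}$ starts from $X_0=\delta_0$ unless stated otherwise. Given the environment, it evolves in one of the following two ways, all choices being independent.
\begin{enumerate}
\item[(a)] \textit{Continuous states.} Here $F_{k,x}$ is the Laplace exponent of an infinitely divisible law on $[0,\infty)$, and its domain is $[0,\infty)$. A mass $a$ at $(k,x)$ is replaced by a random mass with Laplace transform $\exp\{-aF_{k,x}\}$, which is divided equally among the neighbors of $x$.
\item[(b)] \textit{Particles.} Here $F_{k,x}(\lambda)=1-f_{k,x}(1-\lambda)$ for a probability generating function $f_{k,x}$, and the domain is $[0,1]$. Each particle at $(k,x)$ is replaced by children according to $f_{k,x}$, and each child jumps according to $P$.
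\end{enumerate}
In both cases $F_{k,x}$ is increasing and concave, and vanishes at zero. The following condition is assumed throughout the paper.

\begin{condition}\label{cond}
The triples $(F_{k,x},m_{k,x},\zeta_{k,x})$ are i.i.d.\ copies of a triple $(F,m,\zeta)$ with $m>0$ and $\zeta\ge1$. The variables $m$, $1/m$ and $\zeta$ have finite moments of all orders, and for all $\lambda>0$ in the domain of $F$,
\begin{equation}\label{2.1}
\frac1\zeta\le\frac1{F(\lambda)}-\frac1{m\lambda}\le\zeta.
\end{equation}
\end{condition}

In particular $m=F'(0)$ and $F\le\zeta$. By concavity,
\begin{equation}\label{2.2}
F(1)(1\wedge\lambda)\le F(\lambda)\le(m+\zeta)(1\wedge\lambda).
\end{equation}
We call the triples with time index $k$ the $k$th \textit{layer} of the environment.

\begin{example}\rm
Let $F=v^\xi_{0,1}$ be given by (\ref{1.1}), with $\xi(0)=0$. Then between integer times each site carries a CBRE-process in its own L\'evy environment. We may include the linear term of $\phi$ in $\xi$, so that $\phi'(0)=0$. Suppose that $\phi''(0+)<\infty$, that Grey's condition $\int_1^\infty\phi(z)^{-1}dz<\infty$ holds, and that $\xi(1)$ has all exponential moments. Put $m=e^{\xi(1)}$, $M=\sup_{r\le1}|\xi(r)|$, $v(r)=v^\xi_{r,1}(\lambda)$ and $u(r)=e^{\xi(r)}v(r)$. Since $u'=e^{\xi}\phi(v)$ a.e.,
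\[
\frac1{F(\lambda)}-\frac1{m\lambda}=\int_0^1e^{-\xi(r)}\frac{\phi(v(r))}{v(r)^2}dr.
\]
We have $\phi(1)/(1\vee z)\le\phi(z)/z^2\le\phi''(0+)/2$. As $\phi(z)/z$ increases, $(e^{-M}u)'\ge\phi(e^{-M}u)$. Then Grey's condition gives $v(r)\le Ce^{2M}$ for $r\le1/2$. Hence Condition~\ref{cond} holds with $\zeta=Ce^{3M}$.
\end{example}

\begin{example}\rm
In case (b), let $q$ be the quenched probability of having at least two children. Then $m\lambda-F(\lambda)\ge q\lambda^2$. Keeping each child with probability $\lambda$ and using the second moment inequality, we get $F(\lambda)\ge(m\lambda)^2/(m\lambda+f''(1)\lambda^2)$. Thus the middle term of (\ref{2.1}) lies between $q/m^2$ and $f''(1)/m^2$. Since $2q\le m\le1+f''(1)$, Condition~\ref{cond} holds if $1/q$ and $f''(1)$ have moments of all orders.
\end{example}

Define the random matrices and the \textit{random cumulant semigroup} by
\begin{align*}
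A_k(x,y)&=m_{k,x}P(x,y),& Z_{k,n}&=A_k\cdots A_{n-1},\\
V_kg(x)&=F_{k,x}(Pg(x)),& V_{k,n}&=V_k\circ\cdots\circ V_{n-1}.
\end{align*}
Write $Z_n=Z_{0,n}(0,\cdot)$. A \textit{path} $\pi=(\pi_0,\dots,\pi_n)$ always has nearest-neighbor steps, and its weight is $w(\pi)=\prod_{k<n}A_k(\pi_k,\pi_{k+1})$. The operator $V_{k,n}$ is monotone and subadditive, and $V_{k,n}g\le Z_{k,n}g$.

Let $H(\mu,g)=e^{-\la\mu,g\ra}$ in case (a) and $H(\mu,g)=\prod_x(1-g(x))^{\mu(x)}$ in case (b). Let $\bE^\omega$ be the quenched expectation. By the branching property,
\begin{equation}\label{2.3}
\bE^\omega[H(X_n,g)|X_k]=H(X_k,V_{k,n}g),\qquad\bE^\omega[X_n|X_k]=X_kZ_{k,n}.
\end{equation}
For every state $\mu$ of the process we have
\begin{equation}\label{2.4}
\tfrac12(1\wedge\la\mu,g\ra)\le1-H(\mu,g)\le1\wedge\la\mu,g\ra.
\end{equation}

\begin{proposition}\label{dual}
For $n\ge1$ and $0\le g\le1$ we have
\[
\bP(X_{n+1}\ne0)\le C\bE[V_{0,n}1(0)],\qquad\bE[1\wedge\la X_n,g\ra]\ge c\bE[V_{0,n}g(0)].
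\]
\end{proposition}

\proof Since $F\le\zeta$, we have $\bP(X_{n+1}\ne0|X_n)\le1\wedge(|X_n|\bE[\zeta])$. The first bound then follows from (\ref{2.3}) and (\ref{2.4}). These also give $2\bE[1\wedge\la X_n,g\ra]\ge\bE[1\wedge V_{0,n}g(0)]$. Here $V_{0,n}g(0)=F_{0,0}(\lambda)$ with $\lambda$ independent of $F_{0,0}$. By (\ref{2.2}) we have $\bE[1\wedge F(\lambda)]\ge c\bE[F(\lambda)]$ for all $\lambda$, which proves the second bound. \qed

The next two bounds are spatial versions of those of Agresti (1975). They are close in spirit to the conductance bounds of Lyons (1992).

\begin{proposition}\label{bounds}
For finitely supported $\mu\ge0$ we have, with $1/0=\infty$,
\begin{equation}\label{2.5}
\frac1{\la\mu,V_kg\ra}\ge\frac1{\la\mu A_k,g\ra}+\frac1{\la\mu,\zeta_k\ra},
\end{equation}
where $\zeta_k(x)=\zeta_{k,x}$. For $0\le g\le1$ we have
\begin{equation}\label{2.6}
V_{0,n}g(x)\ge\sum_{\pi:\,\pi_0=x}\frac{w(\pi)g(\pi_n)}{1+\sum_{k<n}\zeta_{k,\pi_k}Z_{k,n}g(\pi_k)}.
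\end{equation}
\end{proposition}

\proof The function $J(a,b)=ab/(a+b)$ is concave and homogeneous of degree one. By (\ref{2.1}) we have $V_kg\le J(A_kg,\zeta_k)$, so Jensen's inequality gives (\ref{2.5}).

We prove (\ref{2.6}) by induction on $n$. We may assume $h:=Z_{0,n}g(x)>0$. Let $S_\pi$ be the denominator in (\ref{2.6}) without its term $k=0$, which is $\zeta_{0,x}h$. The induction hypothesis gives
\[
y:=A_0V_{1,n}g(x)\ge\sum_\pi\frac{w(\pi)g(\pi_n)}{h}\cdot\frac h{S_\pi}.
\]
The first factors add up to one. By (\ref{2.1}) we have $V_{0,n}g(x)\ge y/(1+\zeta_{0,x}y)$. This is an increasing concave function of $y$, and Jensen's inequality gives (\ref{2.6}). \qed

\section{Cyclic shifts of the environment}

In this section, we estimate the cumulant semigroup in terms of the function
\[
\Phi(\Lambda)=\frac{\Lambda\log\Lambda}{\Lambda-1},\qquad\Phi(0)=0,\quad\Phi(1)=1.
\]
The estimates hold whatever the sign of $p$. The use of cyclic shifts goes back to Spitzer (1956). The next lemma is a discrete form of an identity for exponential functionals due to Chaumont et al.\ (2001).

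\begin{lemma}\label{cyc}
Let $\Lambda>0$ and $r_0,\dots,r_{2n-1}>0$ satisfy $r_{n+k}=r_k/\Lambda$. Put $R_j=r_j+\dots+r_{j+n-1}$ for $0\le j\le n$. Then
\[
\sum_{j=0}^{n-1}\frac{r_j}{R_j\vee R_{j+1}}\le\Phi(\Lambda)\le\sum_{j=0}^{n-1}\frac{r_j}{R_j\wedge R_{j+1}}.
\]
If $\Lambda\le1$, then $R_j\wedge R_{j+1}=R_j$.
\end{lemma}

\proof The case $\Lambda=1$ is clear. Otherwise, $R_j-R_{j+1}=r_j(1-1/\Lambda)$ and $\sum_{j<n}(\log R_j-\log R_{j+1})=\log\Lambda$. It remains to apply the mean value theorem. \qed

Fix $n\ge1$ and $z\in\Zd$. We form a new environment by keeping the layers $0,\dots,n-1$ and placing at $(n+k,z+x)$ a copy of the triple at $(k,x)$, for $0\le k<n$. Objects in this environment carry the superscript $z$. Any $n$ consecutive layers of it have the original i.i.d.\ law.

\begin{theorem}\label{upper}
For $n\ge1$ we have
\[
\bE[V_{0,n}1(0)]\le\frac Cn\sum_z\bE[\Phi(Z_n(z))].
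\]
\end{theorem}

\proof For $0\le j<n$ let $v^{j,z}=V^z_{j,n}(\delta_z\cdot V^z_{n,n+j}1)$, where the dot denotes the pointwise product. Note that $Z_j(x)=Z^z_{n,n+j}(z,z+x)$. Moving the origin of the new environment to $(j,x)$ and writing $y=z-x$, we get
\[
\bE\bigg[\frac{Z_j(x)}{|Z_j|}v^{j,z}(x)\bigg]
=\bE\bigg[\frac{Z_{n-j,n}(y,y+x)}{|Z_{n-j,n}(y,\cdot)|}\,V_{0,n-j}(\delta_y\cdot V_{n-j,n}1)(0)\bigg].
\]
Sum first over $x$ with $y$ fixed, and then over $y$. By subadditivity,
\begin{equation}\label{3.1}
\bE[V_{0,n}1(0)]\le\sum_z\bE\bigg[\frac{\la Z_j,v^{j,z}\ra}{|Z_j|}\bigg]\le C\sum_z\bE\bigg[\frac{\la Z_j,v^{j,z}\ra}{\la Z_j,\zeta_j\ra}\bigg].
\end{equation}
To check the second inequality, condition on all the original layers except the $j$th. Then $Z_j$ is fixed and $v^{j,z}(x)=F_{j,x}(\lambda)$ with $\lambda$ fixed. The variable $B=\la Z_j,\zeta_j\ra/|Z_j|$ has conditional second moment at most $\bE[\zeta^2]$. By (\ref{2.2}), the conditional expectations satisfy $\bE[F_{j,x}(\lambda)B]\le C\bE[F_{j,x}(\lambda)]$. The Cauchy-Schwarz inequality then gives $\bE[F_{j,x}(\lambda)/B]\ge c\bE[F_{j,x}(\lambda)]$.

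Now fix $z$ and put $\Lambda=Z_n(z)$. If $\Lambda=0$, then $\la Z_j,v^{j,z}\ra=0$. Otherwise set $\mu_k=Z_k$ and $\mu_{n+k}=\Lambda Z_k(\cdot-z)$ for $0\le k<n$, and let $r_k=1/\la\mu_k,\zeta^z_k\ra$ for $0\le k<2n$. Then $r_{n+k}=r_k/\Lambda$. Apply (\ref{2.5}) at times $j,\dots,j+n-1$, using $\la Z_n,\delta_z\cdot g\ra=\la\mu_n,g\ra$ at time $n$. Since $\zeta\ge1$, we obtain
\[
\frac1{\la Z_j,v^{j,z}\ra}\ge R_j+\frac1{|\mu_{j+n}|}\ge R_j+r_{j+n}\ge R_j\vee R_{j+1}.
\]
By Lemma~\ref{cyc} we have $\sum_{j<n}r_j\la Z_j,v^{j,z}\ra\le\Phi(\Lambda)$. The result follows by summing (\ref{3.1}) over $j$. \qed

\begin{theorem}\label{lower}
For $n\ge2$ we have
\[
\sum_y\bE[V_{0,n}\delta_y(0)]\ge\frac cn\sum_z\bE\bigg[\frac{\Phi(Z_n(z))Z_n(z)^2}{|Z_n|\,|Z_{0,n}(\cdot,z)|};\ Z_n(z)\le1\bigg].
\]
\end{theorem}

\proof Denote the left-hand side by $O_n$. For a path $\pi$ from the origin put $S=\sum_{k<n}\zeta_{k,\pi_k}Z_{k,n}(\pi_k,\pi_n)$. By (\ref{2.6}),
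\begin{equation}\label{3.2}
O_n\ge\sum_\pi\bE\bigg[\frac{w(\pi)}{1+S}\bigg]\ge c\sum_\pi\bE\bigg[\frac{w(\pi)\zeta_{0,0}}{S}\bigg].
\end{equation}
To check the second inequality, let $w^\circ$ and $S^\circ$ be the values of $w(\pi)$ and $S$ when $m$ and $\zeta$ are replaced by one at $(0,0)$ and $(n-1,\pi_{n-1})$. Let $\Xi$ be the product of $(m\vee m^{-1})\zeta$ over those two points. It is independent of $(w^\circ,S^\circ)$. Both $w(\pi)/w^\circ$ and $S/S^\circ$ lie in $[1/\Xi,\Xi]$, and $S^\circ\ge1/2d$. Thus both expectations in (\ref{3.2}) are comparable to $\bE[w^\circ/S^\circ]$.

Put $z=\pi_n$ and extend the path by $\pi_{n+k}=z+\pi_k$. For $0\le j<n$, the map $\pi\mapsto(\pi_{j+k}-\pi_j)_{0\le k\le n}$ is a bijection of the paths from the origin. In the new environment the path $(\pi_j,\dots,\pi_{j+n})$ has weight $w(\pi)$. Moving the origin to $(j,\pi_j)$ and summing over $j$, we get from (\ref{3.2}) that
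\begin{equation}\label{3.3}
nO_n\ge c\sum_\pi\bE\bigg[w(\pi)\sum_{j<n}\frac{\zeta_{j,\pi_j}}{S_j}\bigg],\qquad
S_j=\sum_{k=j}^{j+n-1}\zeta^z_{k,\pi_k}Z^z_{k,j+n}(\pi_k,\pi_{j+n}).
\end{equation}
Let $\Lambda=Z_n(z)$. Set $h_k=Z_{k,n}(\pi_k,z)$ and $h_{n+k}=h_k/\Lambda$ for $0\le k\le n$. Define
\[
D_1=\max_{0\le k\le n}\frac{|Z_{k,n}(\pi_k,\cdot)|}{Z_{k,n}(\pi_k,z)},\qquad
D_2=\max_{0\le j\le n}\frac{|Z_{0,j}(\cdot,\pi_j)|}{Z_{0,j}(0,\pi_j)}.
\]
Since $Z_j(\pi_j)h_j\le\Lambda$, for $j\le k\le n$ we have
\[
Z^z_{k,j+n}(\pi_k,\pi_{j+n})\le|Z_{k,n}(\pi_k,\cdot)|\,|Z_{0,j}(\cdot,\pi_j)|\le D_1D_2\frac{h_k}{h_{j+n}}.
\]
For $n<k<j+n$ the left-hand side is $Z_{k-n,j}(\pi_{k-n},\pi_j)$, which is at most $h_{k-n}/h_j=h_k/h_{j+n}$. Hence $S_j\le D_1D_2\Lambda R_j/h_j$, where $R_j$ is formed from $r_k=\zeta^z_{k,\pi_k}h_k$. If $\Lambda\le1$, Lemma~\ref{cyc} gives
\begin{equation}\label{3.4}
\sum_{j<n}\frac{\zeta_{j,\pi_j}}{S_j}\ge\frac{\Phi(\Lambda)}{\Lambda D_1D_2}.
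\end{equation}

Fix the environment and $z$, and give each path from $0$ to $z$ the probability $w(\pi)/\Lambda$. Then $\pi$ is a Markov chain with transition probabilities $A_k(x,y)Z_{k+1,n}(y,z)/Z_{k,n}(x,z)$. The ratios defining $D_1$ therefore form a positive supermartingale started from $|Z_n|/\Lambda$. In reversed time, the ratios defining $D_2$ form a positive supermartingale started from $|Z_{0,n}(\cdot,z)|/\Lambda$. By the maximal inequality,
\[
D_1D_2\le16\Lambda^{-2}|Z_n|\,|Z_{0,n}(\cdot,z)|
\]
with probability at least $1/2$. The result now follows from (\ref{3.3}) and (\ref{3.4}). \qed

\section{Moment Lyapunov exponents}

In this section, we study the moments
\[
a_n(s)=\sum_x\bE[Z_n(x)^s],\qquad b_n(s)=\bE[|Z_n|^s],\qquad s>0.
\]
We begin with some standard facts; see Comets and Vargas (2006). The ratio $|Z_{n+k}|/|Z_n|$ is a convex combination of the variables $|Z_{n,n+k}(x,\cdot)|$, with coefficients independent of them. By Jensen's inequality, $b_n(s)$ is supermultiplicative for $s\le1$ and submultiplicative for $s\ge1$, and $\bE[\log|Z_n|]$ is superadditive. So the limits in (\ref{1.2}) exist and are finite. The function $\gamma$ is convex, $\gamma(0)=0$ and $\gamma(1)=\log\bE[m]$. For $s\le1$ the sequence $a_n(s)$ is submultiplicative. Both $a_n(s)$ and $b_n(s)$ lie between $\bE[(Z_n^*)^s]$ and $(2n+1)^{d(1\vee s)}\bE[(Z_n^*)^s]$. It follows that
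\begin{align}
b_n(s)\le e^{n\gamma(s)}\le a_n(s),&\qquad0<s\le1,\label{4.1}\\
\bE[(Z_n^*)^s]\ge(2n+1)^{-2d}e^{n\gamma(s)},&\qquad0<s\le2.\label{4.2}
\end{align}
The next estimate is also known; see Liu and Watbled (2009).

\begin{proposition}\label{zero}
For $0\le s\le1$ we have $sp\le\gamma(s)\le sp+Cs^2$.
\end{proposition}

\proof The lower bound is Jensen's inequality. Divide $|Z_n|$ by its value when all $m_{k,x}$ in the $k$th layer are replaced by one. The ratio is a convex combination of those variables, with coefficients independent of them. Hence the martingale difference $D_k$ of $\log|Z_n|$ produced by this layer satisfies $\bE[e^{\pm D_k}]\le\bE[m]\bE[1/m]$, conditionally on the earlier layers. Since $e^{sD}\le1+sD+s^2e^{|D|}$, we get $\log b_n(s)\le s\bE[\log|Z_n|]+Cns^2$. \qed

Let $\theta_c=\sup\{s\in[0,1]:\gamma(s)=sp\}$. Then $\theta_c<1$ if and only if $p<\log\bE[m]$, which is called \textit{very strong disorder}. By convexity and Proposition~\ref{zero},
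\begin{equation}\label{4.3}
2\gamma(\theta/2)<\gamma(\theta),\qquad\theta_c<\theta\le1.
\end{equation}
A corner of $\gamma$ at $\theta_c$ could produce a fourth subcritical regime. The next theorem excludes this. Its first step restarts the polymer from a high peak, a device also used by Junk and Lacoin (2025).

\begin{theorem}\label{kink}
The right derivative of $\gamma$ at $\theta_c$ equals $p$.
\end{theorem}

\proof By Proposition~\ref{zero} we may assume $\theta:=\theta_c>0$. The statement involves only the weights $m_{k,x}$, and after multiplying them by a constant we may assume $p=0$. Then $\gamma=0$ on $[0,\theta]$ and $b_n(\theta)\le1$. Suppose that the right derivative at $\theta$ is $g>0$.

\textit{Step 1.} Let $u>0$ and let $q$ be the probability that $Z_k^*\ge u$ for some $1\le k\le L$. Restart from the first such time and a corresponding site, and repeat this $j$ times. We get $q^j\le\sum_{k=1}^{jL}\bP(|Z_k|\ge u^j)\le jLu^{-j\theta}$. Letting $j\to\infty$ and then $L\to\infty$ gives
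\begin{equation}\label{4.4}
\bP(Z_k^*\ge u\text{ for some }k\ge1)\le u^{-\theta}.
\end{equation}

\textit{Step 2.} We show that for every large $\ell$ there is $v\ge e^{g\ell/2}$ with
\begin{equation}\label{4.5}
\bP(Z_\ell^*\ge v)\ge\ell^{-C}v^{-\theta}.
\end{equation}
Let $\delta=6d\log\ell/(g\ell)$. By (\ref{4.2}) we have $\bE[(Z_\ell^*)^{\theta+\delta}]\ge(2\ell+1)^{-2d}\ell^{6d}$. The event $\{Z_\ell^*\le e^{g\ell/2}\}$ contributes at most $\ell^{3d}$ to this expectation. For a large constant $K$, the event $\{Z_\ell^*>e^{K\ell}\}$ contributes at most $e^{-K\ell}b_\ell(3)\le1$. On the remaining event $(Z_\ell^*)^\delta\le\ell^C$, so
\[
\bE[(Z_\ell^*)^\theta;\ e^{g\ell/2}<Z_\ell^*\le e^{K\ell}]\ge\ell^{-C}.
\]
Dividing the range into $O(\ell)$ intervals of the form $[v,ev]$ proves (\ref{4.5}).

\textit{Step 3.} Let $D=\{(k,x):1\le k\le L,\ |x|\le L\}$, let $N$ be its cardinality, and put $G(u)=\sum_{(k,x)\in D}\bP(Z_k(x)\ge u)$. Then $G(u)\le N(1\wedge u^{-\theta})$. Let $\eps=\theta/(4d+4)$. We claim that for every large $L$ there is $0<u\le N^{1/\eps}$ with
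\begin{equation}\label{4.6}
G(u)\ge L^{1/2}u^{-\theta}.
\end{equation}
Otherwise, use (\ref{4.1}) and split the following integral at $N^{-1/\theta}$ and $N^{1/\eps}$ to get
\[
L\le\sum_{k=1}^La_k(\theta-\eps)=(\theta-\eps)\int_0^\infty u^{\theta-\eps-1}G(u)du\le CL^{1/2}N^{\eps/\theta}\le CL^{3/4},
\]
which is false for large $L$.

\textit{Step 4.} Take $\ell=\lceil\log^2L\rceil$. Choose $v$ and $u$ as in (\ref{4.5}) and (\ref{4.6}), and put $q=\bP(Z_\ell^*\ge v)$. Divide $D$ into residue classes modulo $2\ell+1$ in every coordinate. One class $D'$ satisfies
\[
G':=\sum_{(k,x)\in D'}\bP(Z_k(x)\ge u)\ge(2\ell+1)^{-d-1}L^{1/2}u^{-\theta}.
\]
The events $B_{k,x}=\{\max_yZ_{k,k+\ell}(x,y)\ge v\}$ with $(k,x)\in D'$ are independent and have probability $q$. Also $B_{k,x}$ is independent of $Z_k(x)$. Apply Bonferroni's inequality to the events $B_{k,x}\cap\{Z_k(x)\ge u\}$. By (\ref{4.4}),
\[
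(uv)^{-\theta}\ge qG'-q^2N^2\ge qG'/2
\]
for large $L$. The last inequality holds because $G'\ge L^{-C}$ and $q\le v^{-\theta}\le e^{-\theta g\ell/2}$. By (\ref{4.5}) we conclude that $L^{1/2}\le\ell^C$, a contradiction. \qed

We next use (\ref{4.3}) to prove localization. Let $0<\alpha\le1/2$ and $\kappa\ge0$. For finitely supported $\mu,\nu\ge0$ define
\begin{gather*}
U(\mu)=\sum_x\mu(x)^\alpha,\qquad\Psi_\kappa(\mu)=\sum_{x,y}e^{\kappa|x-y|}\mu(x)^\alpha\mu(y)^\alpha,\\
W(\mu,\nu)=\sum_{x,y}|\mu(x)\nu(y)-\nu(x)\mu(y)|^\alpha.
\end{gather*}
Note that $U$ is subadditive and $U^2=\Psi_0\le\Psi_\kappa$.

\begin{lemma}\label{drift}
Let $g>2\gamma(\alpha)$. There are $L\ge1$ and $\kappa_0>0$ such that $a_L(\alpha)^2\le e^{Lg}/8$ and the following holds. Let $Y$ be either $\mu Z_{0,L}$ or the state $X_L$ of the process started from $\mu$. Then
\[
\bE[\Psi_\kappa(Y)]\le\tfrac12e^{Lg}\Psi_\kappa(\mu)+C(\mu^*)^{2\alpha},\qquad0\le\kappa\le\kappa_0,
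\]
where $C$ does not depend on $\mu$.
\end{lemma}

\proof Choose $L$ with $a_L(\alpha)^2\le e^{Lg}/8$ and let $\kappa_0=\log2/(2L)$. Write $Y=\sum_xY^x$, where $Y^x$ is the contribution of the initial mass at $x$. It is supported within distance $L$ of $x$ and has quenched mean $\mu(x)Z_{0,L}(x,\cdot)$. Therefore
\[
\Psi_\kappa(Y)\le2\sum_{x,y}e^{\kappa|x-y|}U(Y^x)U(Y^y).
\]
By Jensen's inequality, $\bE[U(Y^x)]\le a_L(\alpha)\mu(x)^\alpha$ and $\bE[U(Y^x)^2]\le C\mu(x)^{2\alpha}$. If $|x-y|>2L$, then $Y^x$ and $Y^y$ are independent. Using the Cauchy-Schwarz inequality for the other pairs, we get
\[
\bE[\Psi_\kappa(Y)]\le\tfrac14e^{Lg}\Psi_\kappa(\mu)+C(\mu^*)^\alpha U(\mu).
\]
The last term is at most $\frac14e^{Lg}U(\mu)^2+C(\mu^*)^{2\alpha}$. \qed

\begin{proposition}\label{local}
Let $\theta_c<\theta\le1$ and $\alpha=\theta/2$. Then
\[
ce^{n\gamma(\theta)}\le\bE[(Z_n^*)^\theta]\le b_n(\theta)\le a_n(\theta)\le\bE[U(Z_n)^2]\le Ce^{n\gamma(\theta)}.
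\]
\end{proposition}

\proof By (\ref{4.3}) we can apply Lemma~\ref{drift} with $g=\gamma(\theta)$ and $\kappa=0$. Since $\bE[(Z_n^*)^\theta]\le e^{ng}$, the sequence $y_n=e^{-ng}\bE[U(Z_n)^2]$ satisfies $y_{n+L}\le y_n/2+C$. Hence it is bounded. The first inequality follows from
\[
e^{2ng}\le a_n(\theta)^2\le\bE[(Z_n^*)^\alpha U(Z_n)]^2\le Ce^{ng}\bE[(Z_n^*)^\theta].
\]
The others are clear. \qed

\begin{proposition}\label{wedge}
Let $\theta_c<\theta\le1$ and $\alpha=\theta/2$. For all finitely supported $\mu,\nu\ge0$,
\[
\bE[W(\mu Z_{0,n},\nu Z_{0,n})]\le C\eta^ne^{n\gamma(\theta)}W(\mu,\nu).
\]
\end{proposition}

\proof Write $g=\gamma(\theta)$. For $x\ne y$, let $\Gamma^{x,y}_n(x',y')$ be the sum of $w(\pi)w(\pi')$ over pairs of paths from $(x,y)$ to $(x',y')$ with $\pi_k\ne\pi'_k$ for all $k\le n$. An antisymmetric function on $\Zd\times\Zd$ remains antisymmetric under $A_k\otimes A_k$, so it vanishes on the diagonal at all times. It therefore evolves by the kernel $\Gamma_n$. We apply this to $\mu\otimes\nu-\nu\otimes\mu$. It then suffices to prove the exponential decay of
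\[
\bar G_n=\sup_{x\ne y}G^{x,y}_n,\qquad G^{x,y}_n=e^{-ng}\sum_{x',y'}\bE[\Gamma^{x,y}_n(x',y')^\alpha].
\]
We have $G^{x,y}_{n+k}\le G^{x,y}_n\bar G_k$, and $\bar G_k\le C$ by Proposition~\ref{local}. Thus it is enough to show that $\bar G_n\to0$.

If $x$ and $y$ have different parities, paths from them use disjoint parts of the environment. Then $G^{x,y}_n\le e^{-ng}a_n(\alpha)^2$, which tends to zero by (\ref{4.3}). Suppose they have the same parity, and drop them from the notation. The constants below do not depend on $x$ and $y$. Let $\Delta_n(z)$ be the total weight of the pairs that first meet at $(n,z)$, and put $D_n=e^{-ng}\bE[(\Delta_n^*)^\alpha]$. We have
\[
|Z_{0,N}(x,\cdot)|\,|Z_{0,N}(y,\cdot)|\ge\sum_{n=1}^N\sum_z\Delta_n(z)|Z_{n,N}(z,\cdot)|^2.
\]
The $\alpha$th moment of the left-hand side is at most $b_N(\theta)\le e^{Ng}$. By independence and Proposition~\ref{local}, that of the $n$th term on the right is at least $e^{ng}D_nb_{N-n}(\theta)\ge cD_ne^{Ng}$. The reverse Minkowski inequality for the exponent $\alpha<1$ gives
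\begin{equation}\label{4.7}
\sum_{n\ge1}D_n^{1/\alpha}\le C.
\end{equation}

Take $L$ from Lemma~\ref{drift}, and call $(x',y')$ \textit{close} if $|x'-y'|\le2L$. As in that lemma,
\[
G_{n+L}\le\tfrac12G_n+Ce^{-ng}\sum_{\rm close}\bE[\Gamma_n(x',y')^\alpha].
\]
Let $M_n$ be the maximum of $\Gamma_n$ over close pairs. From a close pair of the same parity, two paths can meet within $dL$ steps. By the independence of the layers, $e^{-ng}\bE[M_n^\alpha]\le C\sum_{i=1}^{dL}D_{n+i}$. Moreover $\Gamma_n\le Y\otimes Y$ with $Y=Z_{0,n}(x,\cdot)+Z_{0,n}(y,\cdot)$, so $\sum_{\rm close}\Gamma_n^\alpha\le CM_n^{\alpha/2}U(Y)$. By the Cauchy-Schwarz inequality and Proposition~\ref{local},
\[
G_{n+L}\le\tfrac12G_n+C\sum_{i=1}^{dL}D_{n+i}^{1/2}.
\]
Summing over $n$ and using (\ref{4.7}) with H\"older's inequality, we get $\sum_{n\le N}G_n\le CN^{1-\alpha/2}$. Since $G_N\le CG_n$ for $n\le N$, it follows that $G_N\le CN^{-\alpha/2}$. \qed

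\section{Transfer operators}

In this section, we fix $\theta\in(\theta_c,1]$ and $\alpha=\theta/2$. We adapt the method of Le Page (1982) and Guivarc'h and Le Page (2016) for products of finite random matrices. The lack of compactness is handled by a drift condition, in the spirit of Hairer et al.\ (2011).

Let $\|\mu\|=U(\mu)^{1/\alpha}$ and $\bar\mu=\mu/\|\mu\|$. Let $\sS$ be the set of finitely supported $\mu\ge0$ with $U(\mu)=1$. On $\sS$ we have $W\le2$. For a complex function $f$ on $\sS$, let $[f]$ be the least constant such that $|f(\mu)-f(\nu)|\le[f]W(\mu,\nu)$ for all $\mu,\nu$. Let $\sB$ be the Banach space of translation invariant functions with finite norm $\|f\|_\sB=\|f\|_\infty+[f]$. For complex $s$ define
\[
T_sf(\mu)=e^{-\gamma(\theta)}\bE\big[\|\mu A_0\|^sf(\overline{\mu A_0})\big],\qquad T=T_\theta.
\]

Let $\mu,\nu\in\sS$ and $\sigma=\mu\otimes\nu-\nu\otimes\mu$. For a positive matrix $Z$ we have
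\[
(\mu Z)(z)^\alpha-(\nu Z)(z)^\alpha=\sum_y\big\{[\nu(y)(\mu Z)(z)]^\alpha-[\mu(y)(\nu Z)(z)]^\alpha\big\},
\]
and hence
\begin{equation}\label{5.1}
\sum_z|(\mu Z)(z)^\alpha-(\nu Z)(z)^\alpha|\le\sum_{x,y}|\sigma(x,y)|^\alpha U(Z(x,\cdot)).
\end{equation}
In particular $\sum_z|\mu(z)^\alpha-\nu(z)^\alpha|\le W(\mu,\nu)$. Therefore $\sB$ contains the functions $|\mu|^\theta$, $\psi(\mu)=(\mu^*)^\theta$ and $f_u(\mu)=\sum_z\mu(z)^u$ for ${\rm Re}\,u>\alpha$. The map $u\mapsto f_u\in\sB$ is locally bounded and pointwise analytic, so it is analytic by Cauchy's formula.

\begin{proposition}\label{gap}
The map $s\mapsto T_s$ is an entire family of bounded operators on $\sB$. The number $1$ is an algebraically simple eigenvalue of $T$, and the rest of its spectrum lies in a disc $\{|z|\le\eta\}$.
\end{proposition}

\proof \textit{Step 1.} Put $U_x=U(A_0(x,\cdot))$. Each column of $A_0$ has $2d$ nonzero entries. So for $\mu\in\sS$ the variable $U(\mu A_0)$ is within a factor $2d$ of the convex combination $\sum_x\mu(x)^\alpha U_x$. Each of its positive and negative moments is therefore bounded uniformly in $\mu$. By (\ref{5.1}) and the bound $W(\mu A_0,\nu A_0)\le\sum_{x,y}|\sigma(x,y)|^\alpha U_xU_y$, both $U(\mu A_0)-U(\nu A_0)$ and $W(\mu A_0,\nu A_0)$ have $L^2$-norm at most $CW(\mu,\nu)$. The mean value theorem and the Cauchy-Schwarz inequality now show that $T_s$ is bounded on $\sB$, locally uniformly in $s$. Its analyticity follows from that of $s\mapsto T_sf(\mu)$.

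\textit{Step 2.} Write $\mu_n=\mu Z_{0,n}$, so that $T^nf(\mu)=e^{-n\gamma(\theta)}\bE[U(\mu_n)^2f(\bar\mu_n)]$. By homogeneity,
\begin{equation}\label{5.2}
(U(\mu_n)\wedge U(\nu_n))^2W(\bar\mu_n,\bar\nu_n)\le W(\mu_n,\nu_n).
\end{equation}
For $\mu,\nu\in\sS$, Proposition~\ref{local} and (\ref{5.1}) give
\[
\bE[U(\mu_n)^2]\le Ce^{n\gamma(\theta)},\qquad\bE|U(\mu_n)^2-U(\nu_n)^2|\le Ce^{n\gamma(\theta)}W(\mu,\nu).
\]
Together with (\ref{5.2}) and Proposition~\ref{wedge}, these yield
\begin{equation}\label{5.3}
\|T^nf\|_\sB\le C\|f\|_\infty+C\eta^n[f].
\end{equation}
Now take $\nu=\mu^*\delta_x$, where $x$ maximizes $\mu$. Then $\nu_n\le\mu_n$ and $W(\mu,\nu)\le2$. For $f\ge0$ we can bound $U(\mu_n)^2f(\bar\mu_n)$ from below by $U(\nu_n)^2f(\bar\nu_n)-[f]W(\mu_n,\nu_n)$. Thus
\begin{equation}\label{5.4}
T^nf\ge T^nf(\delta_0)\psi-C\eta^n[f],\qquad f\ge0.
\end{equation}

\textit{Step 3.} The functional $\mu\mapsto\sum_z\bE[\mu_n(z)^\theta]$ is monotone and subadditive. By (\ref{4.1}) and Proposition~\ref{local} we have $\psi\le T^nf_\theta\le Cf_\theta$. Let $h_0=\limsup_nT^nf_\theta$. By (\ref{5.3}) it belongs to $\sB$, and Fatou's lemma gives $Th_0\ge h_0$. Hence $T^nh_0$ increases to a function $h\in\sB$ with
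\[
Th=h,\qquad\psi\le h\le Cf_\theta\le C\sqrt\psi.
\]
By Lemma~\ref{drift} we have $T^L1\le1/2+Ch$. Iterating gives $T^n1\le C(h+\eta^n)$. By the Cauchy-Schwarz inequality, $h^2=(T^nh)^2\le C\,T^n\psi\cdot T^n1$. Therefore
\begin{equation}\label{5.5}
T^n1\le C(h+\eta^n),\qquad T^n\psi\ge c(h-\eta^n).
\end{equation}

\textit{Step 4.} Let $f$ be real with $\|f\|_\sB\le1$, and fix $n$. We construct nested intervals $[s_i,t_i]$ and numbers $\eps_i\ge0$ such that $g_i=T^{(2i+1)n}f$ satisfies
\[
s_ih-\eps_i\le g_i\le t_ih+\eps_i.
\]
By (\ref{5.5}) we can start with $t_0=-s_0=C$ and $\eps_0=C\eta^n$. The positive functions $g_i-s_ih+\eps_i$ and $t_ih+\eps_i-g_i$ have seminorms at most $C$, and their sum is at least $(t_i-s_i)h$. Since $h(\delta_0)\ge1$, one of them, say $\tilde g$, satisfies $T^n\tilde g(\delta_0)\ge(t_i-s_i)/2$. By (\ref{5.4}) and (\ref{5.5}),
\[
T^{2n}\tilde g\ge c(t_i-s_i)h-C\eta^n,
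\]
where we may assume $c<1$. So we can move one endpoint inwards to get $t_{i+1}-s_{i+1}=(1-c)(t_i-s_i)$, with $\eps_{i+1}=C(\eps_i+\eta^n)$. These constants depend on none of $f$, $i$ and $n$. Applying (\ref{5.3}) to $g_i-s_ih$, we obtain
\[
\|T^{(2i+2)n}f-s_ih\|_\sB\le C(1-c)^i+C^{i+2}\eta^n.
\]
Choose first $i$ and then $n$ so that this is at most $1/4$. Treating real and imaginary parts separately, we see that the operator induced by $T$ on $\sB/\mathbb{C}h$ has spectral radius less than one. Since $Th=h$, the result follows. \qed

\begin{theorem}\label{analytic}
The function $\gamma$ is continuously differentiable on $[0,1]$ and has a two-sided derivative at $1$. For every $\theta\in(\theta_c,1]$, it extends analytically to a complex neighborhood of $\theta$, we have $\gamma''(\theta)>0$, and $e^{-n\gamma(\theta)}\bE[|Z_n|^\theta]$ converges exponentially fast to a strictly positive limit. Moreover, for $\eps\in\{0,\theta/4\}$ and uniformly in complex $s$ near $\theta$,
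\begin{equation}\label{5.6}
\sum_z\bE\big[\|Z_n\|^\eps Z_n(z)^{s-\eps}\big]=c_\eps(s)e^{n\gamma(s)}+O(\eta^ne^{n\gamma(\theta)}),
\end{equation}
where $c_\eps$ is analytic and $c_\eps(\theta)\ge1$.
\end{theorem}

\proof We use Proposition~\ref{gap} and the perturbation theory of an isolated simple eigenvalue; see Kato (1976, Chapter~VII). For $s$ near $\theta$ we have $T_s^n=\lambda(s)^n\Pi_s+O(\eta^n)$ in operator norm, where $\lambda(s)$ and the projection $\Pi_s$ are analytic, $\lambda(\theta)=1$ and $|\lambda(s)|>\eta$. The left-hand side of (\ref{5.6}) is $e^{n\gamma(\theta)}T_s^nf_{s-\eps}(\delta_0)$. Put $c_\eps(s)=\Pi_sf_{s-\eps}(\delta_0)$. Then $c_\eps(\theta)\ge1$ by (\ref{4.1}). Taking $\eps=0$ and real $s$, we find $\lambda(s)=e^{\gamma(s)-\gamma(\theta)}$. This proves (\ref{5.6}) and the analyticity. The assertion on $\bE[|Z_n|^\theta]$ follows by applying $T^n$ to $|\mu|^\theta$ and using Proposition~\ref{local}. The first assertion now follows from Theorem~\ref{kink} and convexity, also when $\theta_c=1$.

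Suppose that $\gamma''(\theta)=0$. By Theorem~\ref{kink} and the definition of $\theta_c$, the analytic function $\gamma$ is not affine on $(\theta_c,1]$. So there are $j\ge3$ and $a\ne0$ with
\[
\gamma(\theta+u)=\gamma(\theta)+\gamma'(\theta)u+au^j+O(u^{j+1}).
\]
Choose the environment and $z$ from the law proportional to $Z_n(z)^\theta d\bP$. By (\ref{5.6}), the moment generating function of $n^{-1/j}(\log Z_n(z)-n\gamma'(\theta))$ tends to $\exp\{au^j\}$ for every real $u$. The limit is then the moment generating function of a law with mean and variance zero. This contradicts $a\neq0$. \qed

\begin{remark}\label{transpose}\rm
The expansion (\ref{5.6}) also holds, with other functions $c_\eps$, when $\|Z_n\|$ is replaced by $\|Z_{0,n}(\cdot,z)\|$. Indeed, by time reversal and translation this amounts to replacing $A_k(x,y)$ by its transpose $P(x,y)m_{k,y}$. That leaves $a_n$, and hence $\gamma$, unchanged. The proofs of (\ref{4.1}), of Lemma~\ref{drift} for $Y=\mu Z_{0,L}$, and of Propositions~\ref{local}, \ref{wedge} and~\ref{gap} apply to the transposed matrices word for word.
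\end{remark}

For $1\le K\le\infty$ define a measure on the real line by
\[
Q_n^K(I)=e^{-n\gamma(\theta)}\sum_z\bE\big[Z_n(z)^\theta;\ \log Z_n(z)\in I,\ |Z_n|\vee|Z_{0,n}(\cdot,z)|\le KZ_n(z)\big].
\]
The next result is a local limit theorem for long intervals. It needs no non-lattice assumption.

\begin{corollary}\label{llt}
Suppose that $\theta\in(\theta_c,1]$ and $\gamma'(\theta)=0$. Then $Q_n^\infty([u,u+1])\le Cn^{-1/2}$ for all real $u$. There are finite constants $K$ and $r$ such that $Q_n^K([u-r,u+r])\ge cn^{-1/2}$ for all large $n$ and all $|u|\le\sqrt n$.
\end{corollary}

\proof Let $Q_{n,\eps}$ be defined like $Q_n^\infty$, with the additional weight $(\|Z_n\|/Z_n(z))^\eps$. By (\ref{5.6}), its Fourier transform is
\[
c_\eps(\theta+it)e^{n[\gamma(\theta+it)-\gamma(\theta)]}+O(\eta^n),\qquad|t|\le t_0.
\]
Put $\tau=\gamma''(\theta)>0$. Take $t_0\le1$ so small that the exponential has modulus at most $e^{-n\tau t^2/4}$. Let $G$ be continuous and integrable, with Fourier transform supported in $[-t_0,t_0]$. Fourier inversion and dominated convergence give, uniformly in $u$,
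\begin{equation}\label{5.7}
\sqrt{2\pi\tau n}\int G(x-u)Q_{n,\eps}(dx)=c_\eps(\theta)e^{-u^2/2\tau n}\int G(x)dx+o(1).
\end{equation}
Taking $G_1(x)=x^{-4}\sin^4(t_0x/4)$ gives $Q_{n,\eps}([u,u+1])\le Cn^{-1/2}$. The function $(1-x^2/r^2)G_1(x)$ is bounded, is at most zero outside $[-r,r]$, and has a strictly positive integral for large $r$. Using it in (\ref{5.7}) gives the lower bound for $Q_n^\infty=Q_{n,0}$.

Fix this $r$. Since $|Z_n|\le\|Z_n\|$, the event $\{|Z_n|>KZ_n(z)\}$ contributes to $Q_n^\infty([u-r,u+r])$ at most
\[
K^{-\theta/4}Q_{n,\theta/4}([u-r,u+r])\le CK^{-\theta/4}n^{-1/2}.
\]
By Remark~\ref{transpose} the same holds for $\{|Z_{0,n}(\cdot,z)|>KZ_n(z)\}$. It remains to take $K$ large. \qed

\section{Survival probabilities}

In this section, we assume that the process is subcritical, that is, $p<0$. By Theorems~\ref{kink} and~\ref{analytic}, the function $\gamma'$ is continuous on $[0,1]$, equals $p$ on $[0,\theta_c]$ and increases strictly on $[\theta_c,1]$. So $\gamma$ has a unique minimum point $\theta$ in $[0,1]$, and $\rho=e^{\gamma(\theta)}<1$. There are three cases:
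\begin{enumerate}
\item[(1)] \textit{Strongly subcritical:} $\gamma'(1)<0$. Then $\theta=1$. Put $\beta=0$.
\item[(2)] \textit{Intermediately subcritical:} $\gamma'(1)=0$. Then $\theta_c<\theta=1$. Put $\beta=1/2$.
\item[(3)] \textit{Weakly subcritical:} $\gamma'(1)>0$. Then $\theta_c<\theta<1$ and $\gamma'(\theta)=0$. Put $\beta=3/2$.
\end{enumerate}
Write $u_n=(n+1)^{-\beta}\rho^n$.

\begin{proposition}\label{surv}
We have $\bP(X_n\ne0)\le Cu_n$.
\end{proposition}

\proof By Proposition~\ref{dual} it suffices to bound $\bE[V_{0,n}1(0)]$. In case (1) this is at most $\bE|Z_n|=\rho^n$. In the other cases we use Theorem~\ref{upper} and the inequality
\[
\Phi(\Lambda)\le(1\wedge\Lambda)(1+|\log\Lambda|).
\]
In case (2) it gives $\Phi(\Lambda)\le\Lambda+\sqrt n\Lambda^{1-1/\sqrt n}$. Since $\gamma'(1)=0$, from (\ref{5.6}) we get $a_n(1-1/\sqrt n)\le C\rho^n$ for large $n$. Hence $\sum_z\bE[\Phi(Z_n(z))]\le C\sqrt n\rho^n$. In case (3) the function $e^{-\theta x}\Phi(e^x)$ decays exponentially as $|x|\to\infty$. By Corollary~\ref{llt},
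\[
\sum_z\bE[\Phi(Z_n(z))]=\rho^n\int e^{-\theta x}\Phi(e^x)Q_n^\infty(dx)\le Cn^{-1/2}\rho^n.
\]
That proves the result. \qed

Theorem~\ref{lower} bounds the expected number of occupied sites from below. To pass to the survival probability we need a second moment estimate.

\begin{proposition}\label{second}
Suppose that $\theta_c<1$. For every $\alpha<\theta/2$ sufficiently close to $\theta/2$ there is $\kappa>0$ such that $\bE[\Psi_\kappa(X_n)]\le Cu_n$.
\end{proposition}

\proof By (\ref{4.3}) we can take $\alpha<\theta/2$ so close to $\theta/2$ that $2\gamma(\alpha)<\gamma(\theta)$. Fix $2\alpha<s_1<s_2<\theta$. We claim that there are $\ell\ge1$ and $\lambda>1$ with
\begin{equation}\label{6.1}
\bP(Z_\ell^*\ge1/\lambda)>\rho^\ell\lambda^{s_1}.
\end{equation}
Otherwise, integrating the tail gives $\bE[(Z_\ell^*)^{s_2};Z_\ell^*<1]\le C\rho^\ell$ for all $\ell$. We also have $\bE[(Z_\ell^*)^{s_2};Z_\ell^*\ge1]\le b_\ell(\theta)\le\rho^\ell$. These contradict $\gamma(s_2)>\gamma(\theta)$.

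Let $B$ be the event that $Z_\ell^*\ge1/\lambda$ and that $m_{k,x}\vee\zeta_{k,x}\le K$ for all $k<\ell$ and $|x|\le\ell$. By (\ref{6.1}) we can fix $K$ with $\bP(B)\ge\rho^\ell\lambda^{s_1}$. If $B$ occurs and $y$ maximizes $Z_\ell$, then (\ref{2.6}) gives
\begin{equation}\label{6.2}
V_{0,\ell}(t\delta_y)(0)\ge\frac{t}{\lambda(1+Ct)},\qquad0<t\le1.
\end{equation}
Let $x_0$ maximize $X_n$, and let $x_{i+1}$ maximize $Z_{n+i\ell,n+(i+1)\ell}(x_i,\cdot)$, with ties broken by a fixed rule. Given $X_n$, the translates of $B$ to the points $(n+i\ell,x_i)$, $0\le i<j$, all occur with probability $\bP(B)^j$. On that event, iterating (\ref{6.2}) gives $V_{n,n+j\ell}1(x_0)\ge c\lambda^{-j}$, with $c$ independent of $j$. If also $X_n^*\ge\lambda^j$, then by (\ref{2.3}) and (\ref{2.4}) the process survives to time $n+j\ell$ with quenched probability at least $c$. By Proposition~\ref{surv},
\[
\bP(X_n^*\ge\lambda^j)\rho^{j\ell}\lambda^{js_1}\le C\bP(X_{n+j\ell}\ne0)\le Cu_n\rho^{j\ell},\qquad j\ge0.
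\]
Since $2\alpha<s_1$ and $\bP(X_n\ne0)\le Cu_n$, it follows that $\bE[(X_n^*)^{2\alpha}]\le Cu_n$.

Now apply Lemma~\ref{drift} with $g=\gamma(\theta)$ and $\kappa=\kappa_0$. The sequence $y_n=\rho^{-n}\bE[\Psi_\kappa(X_n)]$ is finite and satisfies $y_{n+L}\le y_n/2+C(n+1)^{-\beta}$. Therefore $y_n\le C(n+1)^{-\beta}$. \qed

\begin{theorem}\label{main}
Suppose that Condition~\ref{cond} holds and $p<0$. Let $\rho=\min_{0\le s\le1}e^{\gamma(s)}$. Let $\beta$ be $0$, $1/2$ or $3/2$ according as $\gamma'(1)$ is negative, zero or positive. Then there are constants $0<c\le C<\infty$ such that
\[
cn^{-\beta}\rho^n\le\bP(X_n\ne0)\le Cn^{-\beta}\rho^n,\qquad n\ge1.
\]
\end{theorem}

\proof The upper bound is Proposition~\ref{surv}. As the survival probability is strictly positive, it suffices to prove the lower bound for large $n$.

In case (1) choose $\delta\in(0,1)$ with $\gamma(1+\delta)<\gamma(1)$. Let $\hat\bE$ be the expectation for the probability law $\rho^{-n}w(\pi)d\bP$ of the environment and a path from the origin. Put $Y_k=\zeta_{k,\pi_k}|Z_{k,n}(\pi_k,\cdot)|$. By (\ref{2.6}) and Jensen's inequality,
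\[
\rho^{-n}\bE[V_{0,n}1(0)]\ge\hat\bE\bigg[\Big(1+\sum_{k<n}Y_k\Big)^{-1}\bigg]\ge\Big(1+\sum_{k<n}\hat\bE[Y_k^\delta]\Big)^{-1/\delta}.
\]
With $j=n-k$ we have
\[
\hat\bE[Y_k^\delta]=\rho^{-j}\bE[\zeta_{0,0}^\delta|Z_j|^{1+\delta}]\le C\rho^{-j}b_{j-1}(1+\delta),
\]
which is summable in $j$. The lower bound follows from Proposition~\ref{dual}.

In cases (2) and (3) let $N_n=\sum_y(1\wedge X_n(y))$. By Proposition~\ref{dual} and Theorem~\ref{lower},
\[
\bE[N_n]\ge\frac{c\rho^n}{nK^2}\int_{(-\infty,0]}e^{-\theta x}\Phi(e^x)Q_n^K(dx).
\]
Take $K$ and $r$ from Corollary~\ref{llt}. In case (3) the interval $[-2r,0]$ contributes at least $cn^{-1/2}$ to the integral. In case (2) the integrand is at least $|x|$. The interval $[-\sqrt n,-\sqrt n/2]$ contains at least $c\sqrt n$ disjoint closed intervals of length $2r$, so the integral is at least $c\sqrt n$. In both cases $\bE[N_n]\ge cu_n$. Since $N_n^2\le U(X_n)^2\le\Psi_\kappa(X_n)$, Proposition~\ref{second} gives $\bE[N_n^2]\le Cu_n$. Therefore
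\[
\bP(X_n\ne0)\ge\frac{\bE[N_n]^2}{\bE[N_n^2]}\ge cu_n.
\]
That proves the theorem. \qed

If $p=\log\bE[m]$, then $\gamma'(1)=p$ and only case (1) occurs. If $p<\log\bE[m]$, then $\gamma'(1)>p$. Multiplying $m$ by a constant adds the same number to $p$ and $\gamma'(1)$, so all three cases can then be obtained in this way.

\begin{corollary}
Suppose that $p<0\wedge\log\bE[m]$. Then $\sup_n\bE[|X_n|^s\,|\,X_n\ne0]<\infty$ for every $0<s<\theta$. In the particle model there is $\kappa>0$ such that the diameter $D_n$ of the support of $X_n$ satisfies
\[
\sup_n\bE[e^{\kappa D_n}\,|\,X_n\ne0]<\infty.
\]
\end{corollary}

\proof We have $|X_n|^{2\alpha}\le\Psi_\kappa(X_n)$. In the particle model we also have $e^{\kappa D_n}\le\Psi_\kappa(X_n)$ on $\{X_n\ne0\}$. The result follows from Proposition~\ref{second} and Theorem~\ref{main}. \qed

\begin{corollary}
Suppose that $d\le2$, that $\bE[m]=1$ and that $m$ is not constant. Then $\bP(X_n\ne0)\asymp n^{-3/2}\rho^n$ with $\rho<1$.
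\end{corollary}

\proof If $\log m$ is not constant and has all exponential moments, then $p<\log\bE[m]$. This was proved by Comets and Vargas (2006) for $d=1$ and by Lacoin (2010) for $d=2$. Thus $\gamma'(0)=p<0$ and $\gamma(0)=\gamma(1)=0$. By convexity $\gamma'(1)>0$, and Theorem~\ref{main} applies. \qed

\end{document}
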